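\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ub}{U_q(\mathfrak{b})}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Oq}{\mathcal{O}_q}
\newcommand{\D}{\mathcal{D}_q}
\newcommand{\Dl}{\mathcal{D}^\lambda_q}
\newcommand{\DBG}{\mathcal{D}^\lambda_{B_q}(G_q)}
\newcommand{\U}{U^{fin}_q}
\newcommand{\Ul}{U^{\lambda}_q}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}

\begin{document}
\title{A short proof of the localization theorem for quantum groups}
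\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $q$ is not a root of unity and that $\lambda$ is regular
and dominant. By a theorem of Backelin and Kremnitzer, taking global
sections identifies $\lambda$-twisted $\mathcal{D}$-modules on the
quantum flag variety with modules over $\U/\Ann M_\lambda$. We prove
this theorem, including the computation of the ring, by elementary
highest weight theory. One explicit homomorphism out of the Verma
module $M_\lambda$, built from a central element, replaces both the
cohomology of line bundles and Kostant's separation of variables.
\end{abstract}

\section{Introduction}

Let $\g$ be a split semi-simple Lie algebra over a field $k$ of
characteristic zero, and suppose that $q\in k^\star$ is not a root of
unity. Write $U_q$ for the quantized enveloping algebra, $\U$ for its
ad-finite part, and $\Oq$ for the quantized function algebra of the
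simply connected group $G$. Let $\Ul$ be the quotient of $\U$ by the
annihilator of the Verma module $M_\lambda$.

Backelin and Kremnitzer \cite{BK} introduced a category $\DBG$ of
$\lambda$-twisted $\mathcal{D}$-modules on the quantum flag variety. It
consists of $B_q$-equivariant modules over the smash product
$\Oq\star U_q$. Their main theorem quantizes that of Beilinson and
Bernstein \cite{BB}: for regular dominant $\lambda$, not necessarily
integral, the global section functor $\Gamma$ is an equivalence from
$\DBG$ to $\Ul$-modules. There are three things to prove: $\Gamma$ is
exact, $\Gamma$ kills no non-zero object, and the object $\Dl$
representing $\Gamma$ has endomorphism ring $\Ul$.

In \cite{BK} the first two are proved by the method of \cite{BB}. This
requires ampleness of line bundles on the quantum flag variety, which
is deduced from the vanishing theorems of Andersen, Polo and Wen
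\cite{APW}. The third is proved by comparing dimensions with the case
$q=1$, using Kostant's theorem and the work of Joseph and Letzter
\cite{JL2}. Possible gaps in this last step are reported in the
introduction of \cite{Du}. Another computation of the ring is given in
\cite{BK2}, and singular weights are treated in \cite{BK3}. Tanisaki
\cite{T1,T2} obtains the theorem for integral $\lambda$ and
transcendental $q$ by way of a proj-category. He computes the ring, in
the manner of Borho and Brylinski \cite{BoB}, from the theorem that all
ad-finite endomorphisms of a Verma module come from $\U$
\cite[Theorem 8.3.9]{Jo}. The usual proof of that theorem depends on
separation of variables and on the description of Verma module
annihilators; see \cite{JL2,JL3}, and \cite[section 18.2]{E} for $q=1$.

For $q=1$ some parts have short proofs. Ben-Zvi and Nadler \cite{BN}
obtain the derived equivalence by descent. Closest to this paper is the
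observation of Frenkel and Gaitsgory \cite[section 1.2]{FG} that
$\Gamma$ is exact because a dominant Verma module is projective in
category $\mathcal{O}$. They note that this argument does not give the
non-vanishing of $\Gamma$.

\smallskip

We take our proof of exactness from \cite{FG} and show that the other
two assertions can be proved in the same setting. Let $V_\mu$ be a
simple finite dimensional module. A central element of $U_q$ projects
$V_\mu\otimes M_\lambda$ onto $M_{\lambda+\mu}$. Moving $V_\mu$ to the
other side gives a map
$$\theta_\mu: M_\lambda\to V_\mu^*\otimes M_{\lambda+\mu}\subset
V_\mu^*\otimes V_\mu\otimes M_\lambda$$
whose entries lie in $\U$. This map turns any singular vector of a
$\mathcal{D}$-module into a non-zero global section. It is also
universal: every homomorphism $M_\lambda\to V\otimes M_\lambda$, with
$V$ finite dimensional, is some $\theta_\mu$ followed by a homomorphism
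$V_\mu^*\otimes V_\mu\to V$. Hence every such homomorphism has entries
in $\U$ (proposition \ref{inner}), and this computes the ring
(proposition \ref{ring}). The localization theorem is theorem
\ref{main}.

The only results on quantum groups that this proof quotes are the
triangular decomposition and the presentation of $V_\mu$ by generators
and relations. It uses no derived functors, ampleness, noetherian
property, dimension count or specialization of $q$. Section \ref{conv}
reconciles two conventions with \cite{BK}, and only there do we quote
two further standard facts. We do not reprove the other results of
\cite{BK}, such as the proj-description of the flag variety or the
computation of the ring for those $\lambda$ and $q$ to which the
theorem does not apply.

\smallskip

The tools are old. Splitting $V\otimes M$ by means of the center goes
back to Kostant \cite{Ko} and to the translation functors of Jantzen
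and Zuckerman, and it underlies \cite{BG} and \cite{BB}. Lemma
\ref{prv} is the quantum form of a result of Parthasarathy, Ranga Rao
and Varadarajan \cite{PRV}, and lemma \ref{triv} is the tensor identity
used in \cite{BK}; we include their proofs. What we have not found in
the literature, even for $q=1$, is the proof of proposition \ref{inner}
by means of $\theta_\mu$.

\section{Generalities}

\subsection{Quantum groups}

Let $P$ be the weight lattice, $P_+$ the set of dominant weights, $Q_+$
the monoid generated by the simple roots, $\rho$ the half sum of the
positive roots and $\mathcal{W}$ the Weyl group. The invariant form
$\langle\,,\rangle$ is normalized so that short roots have square
length $2$. The group $T_P=\Hom(P,k^\star)$ is written additively. We
embed $P$ in $T_P$ by $\mu\mapsto q^{\langle\mu,\,\cdot\,\rangle}$. As
always for the simply connected form, fractional powers refer to a
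fixed root of $q$ in $k$.

The Hopf algebra $U_q$ has generators $E_\alpha,F_\alpha$ ($\alpha$
simple) and grouplike generators $K_\mu$ ($\mu\in P$), with the usual
relations and
$$\Delta E_\alpha=E_\alpha\otimes1+K_\alpha\otimes E_\alpha,\qquad
\Delta F_\alpha=F_\alpha\otimes K_{-\alpha}+1\otimes F_\alpha .$$
We write $\Delta u=u_1\otimes u_2$. The antipode satisfies
$S^2(u)=K_{-2\rho}uK_{2\rho}$. Let $U_q^-$, $U_q^0$, $U_q^+$ be the
subalgebras generated by the $F_\alpha$, the $K_\mu$ and the $E_\alpha$
respectively, and put $\Ub=U_q^0U_q^+$.

The weight space of a module $N$ for $\nu\in T_P$ is denoted $N^\nu$. A
weight vector killed by all $E_\alpha$ is \emph{singular}. Each $\nu$
extends to a character of $\Ub$, which defines a module $k_\nu$ and the
Verma module $M_\nu=U_q\otimes_{\Ub}k_\nu$ with generator $1_\nu$.
Finite dimensional $U_q$-modules are always of type 1, that is, sums of
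weight spaces with weights in $P$. The action on a dual $V^*$ is
$(u\xi)(v)=\xi(S(u)v)$. We use two standard facts; see
\cite[chapters 4--6]{Ja} and \cite{APW}.

\begin{itemize}
\item[(A)] Multiplication $U_q^-\otimes U_q^0\otimes U_q^+\to U_q$ is
bijective, and the $K_\mu$ form a basis of $U_q^0$.
\item[(B)] For $\mu\in P_+$ the module $M_\mu$ has exactly one non-zero
finite dimensional quotient $V_\mu$. Over $U_q^-$ it is generated by
its highest weight vector $v_\mu$, with defining relations
$F_\alpha^{\langle\mu,\alpha^\vee\rangle+1}v_\mu=0$. Symmetrically,
$V_\mu^*$ is generated over $U_q^+$ by a vector $\xi_\mu$ of weight
$-\mu$, with defining relations
$E_\alpha^{\langle\mu,\alpha^\vee\rangle+1}\xi_\mu=0$.
\end{itemize}

{\it Tensor products.} For finite dimensional $V$ there is an
isomorphism
\begin{equation}\label{tensor}
U_q\otimes_{\Ub}(V\otimes k_\nu)\to V\otimes M_\nu,\qquad
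u\otimes v\otimes 1\mapsto u_1v\otimes u_21_\nu ,
\end{equation}
with inverse
$v\otimes u1_\nu\mapsto u_2\otimes S^{-1}(u_1)v\otimes1$. By (A), the
subspace $V\otimes1_\nu$ therefore generates $V\otimes M_\nu$ freely
over $U_q^-$. For elements of a $U_q$-module $N$, write $n\equiv n'$ if
$n-n'\in\sum_\alpha F_\alpha N$. Homomorphisms preserve this relation,
and for $\psi\in P$ we have
\begin{equation}\label{top}
n\in(V\otimes M_\nu)^{\nu+\psi}\quad\Longrightarrow\quad
n\equiv v\otimes1_\nu\ \text{ for some } v\in V^\psi .
\end{equation}

{\it Central characters.} The center $\Z$ of $U_q$ acts on $M_\nu$ by a
character $\zeta_\nu$. We say that $\lambda\in T_P$ is \emph{regular
and dominant} if
\begin{itemize}
\item[(D)] $\zeta_{\lambda+\gamma}\neq\zeta_\lambda$ for all
$\gamma\in Q_+\setminus\{0\}$, and
\item[(R)] $\zeta_{\lambda+\psi}\neq\zeta_{\lambda+\mu}$ whenever
$\mu\in P_+$ and $\psi\neq\mu$ is a weight of $V_\mu$.
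\end{itemize}
In \cite{BK} central characters are labelled with a shift by $\rho$. We
check in section \ref{conv} that the hypothesis made there implies (D)
and (R).

\smallskip

{\it The finite part.} Put $\ad(u)x=u_1xS(u_2)$. The elements $x$ with
$\dim\ad(U_q)x<\infty$ form a subalgebra $\U$. We identify
$\Ul=\U/\Ann_{\U}(M_\lambda)$ with the image of $\U$ in
$\End_k(M_\lambda)$. We need a special case of the coideal property of
$\U$ (cf.\ \cite{JL1,Jo}):
\begin{equation}\label{coideal}
\Delta(\Z)\subset U_q\otimes\U .
\end{equation}
To prove it, let $z\in\Z$. Expanding
$(S(u_1)\otimes1)\Delta(u_2z)(1\otimes S(u_3))$ as it stands, and again
with $zu_2$ in place of $u_2z$, gives
$z_1\otimes\ad(u)z_2=S(u_1)z_1u_2\otimes z_2$. So if
$\Delta z=\sum y_i\otimes x_i$ with the $y_i$ linearly independent, the
span of the $x_i$ is ad-stable.

\subsection{Integrable modules}\label{integrable}

Call a $\Ub$-module \emph{integrable} if it is locally finite and is a
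sum of weight spaces with weights in $P$.

\begin{Lem}\label{prv}
Let $V$ be an integrable $\Ub$-module and let $v\in V^0$.

$(\mathbf a)$ For some $\mu\in P_+$ there is a $\Ub$-linear map
$V_\mu^*\otimes k_\mu\to V$ sending $\xi_\mu\otimes1$ to $v$.

$(\mathbf b)$ If $V$ is a finite dimensional $U_q$-module, then for the
same $\mu$ there is a $U_q$-linear map $h:V_\mu^*\otimes V_\mu\to V$
with $h(\xi_\mu\otimes v_\mu)=v$.
\end{Lem}

\begin{proof}
$(\mathbf a)$ Take $\mu$ so large that
$E_\alpha^{\langle\mu,\alpha^\vee\rangle+1}v=0$ for all $\alpha$, and
apply (B).

$(\mathbf b)$ We have
$\Hom(V_\mu^*\otimes X,V)=\Hom(X,V_\mu\otimes V)$, naturally in $X$,
over both $\Ub$ and $U_q$. The map in $(\mathbf a)$ thus corresponds to
a $\Ub$-linear map $k_\mu=kv_\mu\to V_\mu\otimes V$. The target is
finite dimensional, so by (B) this extends to a $U_q$-linear map
$V_\mu\to V_\mu\otimes V$. Let $h$ correspond to the extension.
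\end{proof}

Let $\Oq\subset U_q^*$ be the Hopf algebra of matrix coefficients of
finite dimensional modules, and write $(u,a)$ for the pairing. Under
the action $u(a)=a_1(u,a_2)$ it is a union of finite dimensional
$U_q$-modules. Let $\Oq(B)$ be its image in $\Ub^*$.

A right $\Oq(B)$-comodule is the same as a locally finite $\Ub$-module
with matrix coefficients in $\Oq(B)$. As is well known, these are
exactly the integrable modules. Indeed, a comodule embeds in a sum of
copies of $\Oq(B)$, so it is integrable. Conversely, lemma
\ref{prv}$(\mathbf a)$, applied after a twist by a character, shows
that an integrable module is a sum of quotients of modules
$V_\mu^*\otimes k_\nu$ with $\nu\in P$. These are $\Ub$-subquotients of
finite dimensional $U_q$-modules, hence comodules.

\section{Homomorphisms from a dominant Verma module}

\subsection{}

From now on $\lambda\in T_P$ is regular and dominant. Let $V$ be a
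finite dimensional $U_q$-module. Call a map
$f:M_\lambda\to V\otimes M_\lambda$ \emph{inner} if there is an element
$\sum v_i\otimes x_i\in V\otimes\U$ such that
$f(m)=\sum v_i\otimes x_im$ for all $m$. The result of this section is

\begin{Prop}\label{inner}
Every $U_q$-linear map $f:M_\lambda\to V\otimes M_\lambda$ is inner.
\end{Prop}

\subsection{}

We need two lemmas, one using (D) and the other (R). Let $\Cat$ be the
category of $U_q$-modules that are locally $\Ub$-finite and are sums of
weight spaces with weights in $\lambda+P$. It contains $M_{\lambda+\mu}$
for $\mu\in P$, and it is closed under subquotients, direct sums and
the functors $V\otimes(\;)$. For $N\in\Cat$ put
$$\Gamma(N)=\Hom_{U_q}(M_\lambda,N)
=\{n\in N^\lambda;\ E_\alpha n=0\text{ for all }\alpha\}.$$

\begin{Lem}\label{dominant}
$(\mathbf a)$ The functor $\Gamma$ is exact on $\Cat$.
$(\mathbf b)$ If $n\in\Gamma(N)$ and $n\equiv0$, then $n=0$.
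\end{Lem}

\begin{proof}
By (A), a weight vector of $N$ generates a submodule with finite
dimensional weight spaces, so $\Z$ acts locally finitely on $N$. Hence
the generalized $\zeta_\lambda$-eigenspace $N'$ is a direct summand of
the $U_q$-module $N$, and $N\mapsto N'$ is exact.

The module $N'$ has no weight in $\lambda+(Q_+\setminus\{0\})$.
Otherwise, by applying the $E_\alpha$ we would reach a non-zero
singular vector of $N'$ with weight in this set, contrary to (D).
Therefore $\Gamma(N)=(N')^\lambda$, which proves $(\mathbf a)$. In
$(\mathbf b)$, projecting to $(N')^\lambda$ gives
$n\in\sum_\alpha F_\alpha(N')^{\lambda+\alpha}=0$.
\end{proof}

Let $\mu\in P_+$. Choose a complete $\Ub$-stable flag in $V_\mu$
beginning with $kv_\mu$. By \eqref{tensor} it induces a filtration of
$V_\mu\otimes M_\lambda$ with first term
$$M_{\lambda+\mu}\subset V_\mu\otimes M_\lambda,\qquad
1_{\lambda+\mu}=v_\mu\otimes1_\lambda .$$
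The other subquotients are Verma modules $M_{\lambda+\psi}$, where
$\psi\neq\mu$ is a weight of $V_\mu$.

\begin{Lem}\label{theta}
There is a $U_q$-linear map
$\theta_\mu:M_\lambda\to V_\mu^*\otimes M_{\lambda+\mu}$ such that

$(\mathbf a)$ evaluating the first factor of $\theta_\mu(1_\lambda)$ at
$v_\mu$ gives a non-zero multiple of $1_{\lambda+\mu}$;

$(\mathbf b)$ $\theta_\mu$ is inner as a map to
$(V_\mu^*\otimes V_\mu)\otimes M_\lambda$.
\end{Lem}

\begin{proof}
For each subquotient $M_{\lambda+\psi}$ after the first, (R) provides a
central element acting by $0$ on it and by $1$ on $M_{\lambda+\mu}$.
The product $z$ of these elements projects $V_\mu\otimes M_\lambda$
onto $M_{\lambda+\mu}$. Let $e_i$ and $e^i$ be dual bases of $V_\mu$
and $V_\mu^*$. The tensor $\sum e^i\otimes K_{2\rho}e_i$ is invariant,
by the formula for $S^2$. Hence
$$\theta_\mu(m)=\sum_i e^i\otimes z\,(K_{2\rho}e_i\otimes m)
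=\sum_i e^i\otimes z_1K_{2\rho}e_i\otimes z_2m$$
defines a $U_q$-linear map to $V_\mu^*\otimes M_{\lambda+\mu}$. The
evaluation in $(\mathbf a)$ is
$z(K_{2\rho}v_\mu\otimes1_\lambda)
=q^{\langle2\rho,\mu\rangle}1_{\lambda+\mu}$, and $(\mathbf b)$ follows
from \eqref{coideal}.
\end{proof}

\begin{proof}[Proof of proposition \ref{inner}]
By \eqref{top}, $f(1_\lambda)\equiv v\otimes1_\lambda$ for some
$v\in V^0$. Choose $\mu$ and $h$ for this $v$ as in lemma
\ref{prv}$(\mathbf b)$. The $(-\mu)$-weight space of $V_\mu^*$ is
$k\xi_\mu$, so \eqref{top} also gives
$$\theta_\mu(1_\lambda)\equiv t\,\xi_\mu\otimes1_{\lambda+\mu}
=t\,\xi_\mu\otimes v_\mu\otimes1_\lambda
\qquad\text{in } V_\mu^*\otimes M_{\lambda+\mu}$$
for some $t\in k$. Since $\theta_\mu(1_\lambda)\neq0$, lemma
\ref{dominant}$(\mathbf b)$ shows that $t\neq0$. Applying $h\otimes1$
we get
$$(h\otimes1)\theta_\mu(1_\lambda)\equiv t\,v\otimes1_\lambda
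\equiv t\,f(1_\lambda)\qquad\text{in } V\otimes M_\lambda .$$
Both ends lie in $\Gamma(V\otimes M_\lambda)$, so they are equal, again
by lemma \ref{dominant}$(\mathbf b)$. Thus
$f=t^{-1}(h\otimes1)\theta_\mu$, which is inner by lemma
\ref{theta}$(\mathbf b)$.
\end{proof}

\section{$\mathcal{D}$-modules on the quantum flag variety}

\subsection{Equivariant $\D$-modules}

Let $\D=\Oq\star U_q$ be the smash product. It is the space
$\Oq\otimes U_q$, with both factors as subalgebras and with
$u\,a=u_1(a)\,u_2$. The following is the definition of
\cite[section 4.2]{BK}, written in formulas.

\begin{defi}
An object of $\DBG$ is a left $\D$-module $N$ with a right
$\Oq(B)$-coaction whose associated $\Ub$-action $\beta$ satisfies
$$i)\ \ un=\lambda(u_2)\,\beta(u_1)n,\qquad
ii)\ \ \beta(u)(dn)=u_1\,d\,S(u_2)\,\beta(u_3)n$$
for $u\in\Ub$, $d\in\D$ and $n\in N$. Morphisms preserve the action and
the coaction. The global sections of $N$ are its coinvariants.
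\end{defi}

\begin{Lem}\label{translate}
$\DBG$ is the full subcategory of those $\D$-modules which, as
$U_q$-modules, belong to $\Cat$. The space of global sections of $N$ is
$\Gamma(N)$.
\end{Lem}

\begin{proof}
Condition $i)$ is equivalent to $\beta(u)n=\lambda(S(u_2))\,u_1n$. In
other words, $\beta$ must be the action on $N\otimes k_{-\lambda}$. By
section \ref{integrable}, this action comes from a coaction exactly
when $N\in\Cat$. Condition $ii)$ is then automatic, both sides being
$\lambda(S(u_2))\,u_1dn$, and $\D$-linear maps commute with $\beta$.
Finally, $n$ is coinvariant exactly when $un=\lambda(u)n$ for all
$u\in\Ub$.
\end{proof}

Put $\Dl=\D\otimes_{U_q}M_\lambda=\Oq\otimes M_\lambda$. Here $U_q$
acts diagonally, so $\Dl\in\DBG$, and on this category
$\Gamma=\Hom_{\D}(\Dl,\;)$. Let $R=\End_{\D}(\Dl)$. With the product
induced from $\D$, the ring $\Gamma(\Dl)$ is $R^{\op}$. Thus each
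$\Gamma(N)$ is a left $\Gamma(\Dl)$-module, or equivalently a right
$R$-module.

\subsection{The ring of global sections}

\begin{Prop}\label{ring}
There is a canonical ring isomorphism $R\cong\Ul$.
\end{Prop}

\begin{proof}[Proof of proposition \ref{ring}]
Make $k$ an $\Oq$-module through the counit. The functor
$k\otimes_{\Oq}(\;)$ gives a ring homomorphism
$R\to\End_k(M_\lambda)$, $f\mapsto\bar f$. We show that it is injective
with image $\Ul$.

Restriction to $1\otimes M_\lambda$ identifies $R$ with
$\Hom_{U_q}(M_\lambda,\Oq\otimes M_\lambda)$. For any $k$-linear map
$f:M_\lambda\to\Oq\otimes M_\lambda$ and $u\in U_q$, let
$f[u]\in\End_k(M_\lambda)$ be obtained by pairing the first factor with
$u$. These operators determine $f$, and $\bar f=f[1]$ for $f\in R$. The
map $f$ is $U_q$-linear if and only if $f[u']\,u=u_2\,f[u'u_1]$ for all
$u,u'\in U_q$. This is equivalent to
\begin{equation}\label{fibre}
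f[u]=S^{-1}(u_2)\,f[1]\,u_1\qquad\text{for all } u\in U_q .
\end{equation}
Indeed, the first condition with $u'=1$ turns the right side of
\eqref{fibre} into $S^{-1}(u_3)u_2f[u_1]=f[u]$. Conversely,
\eqref{fibre} gives $u_2f[u'u_1]=u_3S^{-1}(u_2)f[u']u_1=f[u']u$. In
particular, $f\mapsto\bar f$ is injective on $R$.

\smallskip

\noindent{\it The image contains $\Ul$.} Let $x\in\U$. The module
$\ad(U_q)x$ is finite dimensional with weights in the root lattice, and
$\Oq$ is stable under $S^{-1}$. So there is an element
$\sum a_i\otimes x_i\in\Oq\otimes\U$ such that
$$\sum(u,a_i)\,x_i=\ad(S^{-1}u)x=S^{-1}(u_2)\,x\,u_1
\qquad\text{for all } u\in U_q .$$
The map $f_x(m)=\sum a_i\otimes x_im$ satisfies \eqref{fibre}, and
$\bar f_x$ is the action of $x$.

\smallskip

\noindent{\it The image lies in $\Ul$.} Let $f\in R$. As $M_\lambda$ is
cyclic, $f(M_\lambda)\subset V\otimes M_\lambda$ for some finite
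dimensional submodule $V\subset\Oq$. By proposition \ref{inner},
$f(m)=\sum a_i\otimes x_im$ with $a_i\in V$ and $x_i\in\U$. Hence
$\bar f$ is the action of $\sum(1,a_i)x_i\in\U$.
\end{proof}

\subsection{Localization}

\begin{Thm}[Backelin--Kremnitzer]\label{main}
Let $\lambda\in T_P$ be regular and dominant. Then $\Gamma$ is an
equivalence from $\DBG$ to the category of left $\Gamma(\Dl)$-modules,
that is, of right $\Ul$-modules.
\end{Thm}

One may replace ``right'' by ``left'' here; see lemma \ref{opposite}.
The action of $\Oq$ enters the proof through the following lemma.

\begin{Lem}\label{triv}
Let $N$ be a $\D$-module and $V$ a finite dimensional $U_q$-module.
Then $V\otimes N\cong N^{\oplus\dim V}$ as $U_q$-modules.
\end{Lem}

\begin{proof}[Proof of lemma \ref{triv}]
Choose a basis $e_j$ of $V$ and define $a_{ij}\in\Oq$ by
$ue_j=\sum_i(u,a_{ij})e_i$. The map $e_j\otimes n\mapsto(a_{ij}n)_i$ is
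$U_q$-linear, because
$$u\,a_{ij}n=u_1(a_{ij})\,u_2n=\sum_l(u_1,a_{lj})\,a_{il}\,u_2n .$$
It is bijective, because the matrix $(a_{ij})$ has inverse
$(S(a_{ij}))$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
$i)$ {\it Exactness.} By lemmas \ref{translate} and
\ref{dominant}$(\mathbf a)$, $\Gamma$ is exact. It clearly commutes
with direct sums.

\smallskip

\noindent $ii)$ {\it Non-vanishing.} Let $0\neq N\in\DBG$. As
$N\in\Cat$, it contains a singular vector $n\neq0$, of weight
$\lambda+\nu$ say. Choose $\phi\in P_+$ such that
$\mu=\phi+\nu\in P_+$. The vector $v_\phi\otimes n$ is singular, so
there is a homomorphism $g:M_{\lambda+\mu}\to V_\phi\otimes N$ with
$g(1_{\lambda+\mu})=v_\phi\otimes n\neq0$. By lemma
\ref{theta}$(\mathbf a)$, $(1\otimes g)\theta_\mu$ is a non-zero
element of $\Gamma(V_\mu^*\otimes V_\phi\otimes N)$. By lemma
\ref{triv} this space is a direct sum of copies of $\Gamma(N)$. Hence
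$\Gamma(N)\neq0$.

\smallskip

\noindent $iii)$ {\it Conclusion.} The rest is the usual Morita
argument. For a right $R$-module $X$ put $\Loc(X)=X\otimes_R\Dl$. This
is a quotient of a sum of copies of $\Dl$, so it lies in $\DBG$, and
$\Loc$ is left adjoint to $\Gamma$. The unit $X\to\Gamma\Loc(X)$ is an
isomorphism for $X=R$. By $i)$ and a free presentation, it is an
isomorphism for all $X$. Consequently $\Gamma$ takes the counit
$\Loc\Gamma(N)\to N$ to an isomorphism. By $i)$, $\Gamma$ kills the
kernel and cokernel of the counit, and by $ii)$ they are zero. So
$\Gamma$ is an equivalence, and proposition \ref{ring} identifies $R$
with $\Ul$.
\end{proof}

\subsection{Two conventions}\label{conv}

This section is not used above. In it we quote two more standard facts.
The first is that $U_q^-$ has no zero divisors \cite{DK}. The second is
Harish-Chandra's theorem: if $\chi_\nu=\zeta_{\nu-\rho}$, then
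$\chi_\nu=\chi_{\nu'}$ if and only if $2\nu'\in\mathcal{W}(2\nu)$ in
$T_P$. See \cite[chapter 6]{Ja} and \cite[section 2.4]{BK3}.

\smallskip

{\it The shift by $\rho$.} In \cite{BK}, conditions (D) and (R) are
written with $\chi$ in place of $\zeta$, although $M_\lambda$ has
highest weight $\lambda$ there too. Those conditions imply ours. For
(R), note that by (B) the $U_q^-$-module $V_\mu$ is a quotient of
$V_{\mu+\rho}$. So $\psi+\rho$ is a weight of $V_{\mu+\rho}$ whenever
$\psi$ is a weight of $V_\mu$. For (D), suppose that
$\zeta_{\lambda+\gamma}=\zeta_\lambda$ with
$\gamma\in Q_+\setminus\{0\}$. Then
$2(\lambda+\rho+\gamma)=2w(\lambda+\rho)$ for some $w\in\mathcal{W}$.
Hence $\chi_{\lambda+\gamma'}=\chi_\lambda$ for
$\gamma'=\gamma+\rho-w\rho\in Q_+\setminus\{0\}$, and $\lambda$ is not
dominant in the sense of \cite{BK}.

\smallskip

{\it Left and right.} In \cite{BK} the rings $\Gamma(\Dl)$ and
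$\End(\Dl)$ are not distinguished. By proposition \ref{ring} and the
next lemma, both are isomorphic to $\Ul$.

\begin{Lem}\label{opposite}
The ring $\Ul$ is isomorphic to its opposite.
\end{Lem}

\begin{proof}
Let $\tau$ be the involutive anti-automorphism of $U_q$ that fixes the
$K_\mu$ and exchanges $E_\alpha$ with $F_\alpha K_\alpha$. It preserves
$\Delta$, so $\tau(\ad(u)x)=\ad(S^{-1}\tau u)\tau x$ and
$\tau(\U)=\U$. We show that $\tau$ preserves $\Ann_{\U}(M_\lambda)$.

By Harish-Chandra's theorem, the singular vectors of $M_\lambda$ have
finitely many weights. One of minimal weight generates a simple
submodule $L$. The graded dual of $L$, with $U_q$ acting through
$\tau$, is simple with the same highest weight, so it is isomorphic to
$L$. Hence $\tau$ preserves $\Ann_{\U}(L)$.

It remains to see that any $x\in\U$ which kills $L$ also kills
$M_\lambda$. By \eqref{fibre}, the map $f_x$ from the proof of
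proposition \ref{ring} vanishes on $L$. So $yf_x(1_\lambda)=0$ for some
non-zero $y\in U_q^-$. But $f_x(1_\lambda)$ lies in a module
$V\otimes M_\lambda$, which is free over the domain $U_q^-$. Thus
$f_x=0$, and $x$ acts on $M_\lambda$ as $\bar f_x=0$.
\end{proof}

\end{document}
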